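\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\mult}{\mathcal{M}}
\newcommand{\bl}{\bar{\ell}}

\begin{document}

\title{The size of the core in admissions markets\\ with arbitrary preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Admissions markets match students to schools without transfers. Their cores are observed to be small, and it has been suggested that this is generic, but the known theorems place conditions on the preferences. We bound the core for arbitrary preferences, priorities and capacities. Take any pool of $n$ students and $K$ schools, and let each student be absent independently with probability at least $\delta$. The expected fraction of students with more than one stable school is then at most $2\sqrt{K\ell/(\delta n)}$, where $\ell$ is no larger than the average length of a list. This bound is tight up to an absolute constant in all four parameters. When exactly $n$ students are drawn from an arbitrary distribution, a bound of order $\sqrt{K\ell/n}$, with $\ell$ now the expected list length, holds up to an error whose sum over all $n$ is at most $\ell$. For fixed $K$, the worst-case rate at imbalance $m$ is $\Theta(1/\sqrt m)$. We also give a bound for small schools in markets with few short cycles.
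\end{abstract}

\section{Introduction}
\label{sec:intro}

Admissions markets assign students to schools, or workers to employers, without payments. The standard model is that of Gale and Shapley~\cite{GS}, and the standard prediction is a \emph{stable} matching. The set of stable matchings is the core. It is easy to build a market in which every student has several stable schools, yet the cores found in data are usually tiny~\cite{RP,AKL}. Ashlagi, Kanoria and Leshno~\cite{AKL} explained this for uniformly random preferences, and suggested that nearly any matching market should have a small core. Kanoria, Saban and Sethuraman~\cite{KSS}, who bound the core in markets with transfers, mention the same suggestion but do not study it. In this paper we determine when it holds for arbitrary preferences, in terms of the number of students, the number of schools and the length of the lists.

There are two reasons to want a bound that assumes nothing about preferences. First, real preferences are correlated with each other and with priorities, through geography, siblings and test scores. An explanation of an empirical regularity should survive such correlations. Second, the size of the core limits how much depends on the choice of a stable mechanism, and how many students can gain by manipulating it.

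We consider $K$ schools and a pool of $n$ students. An adversary chooses all capacities, lists and priorities. Each student then fails to take part, independently, with probability at least $\delta$. We also consider the model of Azevedo and Leshno~\cite{AL}, in which exactly $n$ students are drawn independently from one distribution. We measure the core by the number of additional stable schools per student, which bounds the fraction of students whose assignment is ambiguous.

Our main result is that the expected size of the core is at most $2\sqrt{K\ell/(\delta n)}$, where $\ell$ is at most the average list length. A matching construction shows that this is the worst-case order. For fixed $\delta$, therefore, small cores are generic when the number of students per school is large compared with the list length, and the statement fails in the worst case once the two are comparable. With a fixed number of students, we show that for every distribution only a bounded number of market sizes can have a substantially larger core. With few schools, these sizes must be close to the total capacity of some set of schools. Finally, we treat schools with few seats, where we show that a large core requires either short cycles or an exceptional participation rate.

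Our approach has parallels with~\cite{KSS}. That paper describes the core by one price for each pair of types. A count over a closed set of types shows that imbalance anchors these prices. Each price is then confined between order statistics of a one-dimensional projection of the agents, and since the relevant order statistics are random, the estimate is made uniformly over their location. Here the prices are admission cutoffs, and the projection is a school's ranking. The estimates of~\cite{KSS} need a density bounded below, and we have no density. We use a different observation in its place. By a count over a closed set of schools, a student who can gain or lose a school within the core moves that school's cutoff \emph{across her own score} merely by taking part. The expected number of such students equals the expected value of a random walk, run along the school's ranking and read off at the cutoff. We bound this value by the maximum of the walk.

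Most earlier bounds concern particular random preferences. Immorlica and Mahdian~\cite{IM} and Kojima and Pathak~\cite{KP} assume short lists drawn from popularity distributions. Ashlagi et al.~\cite{AKL} assume uniform preferences and unequal sides. Other results need strong correlation or independent idiosyncratic shocks~\cite{HS,Lee,GMM}. In the other direction, large cores can arise from localized preferences~\cite{RY} and from multiple financial terms~\cite{BHRSS}. The closest work is that of Azevedo and Leshno~\cite{AL}. For a fixed set of schools, they prove that a continuum market has a unique stable matching if its distribution has full support, or if the distribution is regular and the capacities are generic. They deduce convergence of finite markets when the limit is unique. Our bounds need no uniqueness in the limit, hold at every finite size, and allow the number of schools to grow. Arnosti~\cite{Arn} proves uniqueness in a continuum model that retains Poisson fluctuations. Random participation has also been used to obtain price taking in auctions~\cite{Swi,CT,FILRS}. To our knowledge, no earlier result bounds the core of a finite admissions market for arbitrary preferences.

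Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:overview} outlines the proof of the main theorem, and Section~\ref{sec:discussion} lists some open questions. Complete proofs are in the appendices.

\section{Model Formulation}
\label{sec:model}

The set of schools is $\cK=\{1,\dots,K\}$. School $c$ has an integer capacity $q_c\ge1$, and $q(T)=\sum_{c\in T}q_c$ for $T\subseteq\cK$. A student $s$ has a \emph{list}, which ranks strictly the schools she prefers to being unmatched. She has a \emph{score} $e_s^c\in(0,1)$ at each school on her list. Scores at the same school are distinct, and higher scores have priority. A school that finds a student unacceptable is deleted from her list.

A \emph{matching} $\mu$ of a finite set $A$ of students assigns each of them to a listed school or to nothing, within the capacities. We write $\mu(s)$ for the assignment of $s$ and $\mu(c)$ for the set of students at $c$. The matching is \emph{stable} if no student $s$ prefers to $\mu(s)$ a school that has an empty seat or holds a student with a lower score than hers.

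\subsection{Structure of the uncertainty}

In our main model there is a fixed \emph{pool} $\cN$ of $n$ students, and the market consists of a random subset $A\subseteq\cN$.

\begin{assumption}[Independent participation]\label{as:pool}
The events $\{s\in A\}$, $s\in\cN$, are independent, and each has probability at most $1-\delta$, where $\delta>0$.
\end{assumption}

In our second model the number of students is not random.

\begin{assumption}[Sampling]\label{as:iid}
The students $s_1,s_2,\dots$ are independent draws from one distribution over lists and scores, under which ties have probability zero. The market of size $n$ is $A_n=\{s_1,\dots,s_n\}$. The expected length of a list is $\bl$.
\end{assumption}

Neither assumption restricts the dependence between a student's list and her scores.

\subsection{Preliminaries}

Let $P\in[0,1]^K$ be a vector of \emph{cutoffs}. Student $s$ can \emph{afford} a listed school $c$ at $P$ if $e_s^c\ge P_c$. Her \emph{demand} is her favorite affordable school, or nothing if she can afford none. She is a \emph{candidate} of $c$ at $P$ if she lists $c$ and can afford no school that she prefers to $c$. Define
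\[
\Gamma_A(P)_c=\text{the $q_c$-th highest score at $c$ among the candidates of $c$ in $A$},
\]
with $\Gamma_A(P)_c=0$ if there are fewer than $q_c$ candidates. The cutoff of a stable matching $\mu$ at $c$ is the lowest score in $\mu(c)$ if $c$ is full, and $0$ otherwise. The following facts are standard~\cite{Ada,AL,RS}. Appendix~\ref{app:cutoffs} includes a proof.

\begin{proposition}\label{prop:cutoffs}
A stable matching assigns each student her demand at its cutoffs. The cutoff vectors of the stable matchings of $A$ are exactly the fixed points of $\Gamma_A$. There is a least fixed point and a greatest fixed point $y(A)$. If $A'\subseteq A$, then $y(A')\le y(A)$.
\end{proposition}

The least fixed point gives the student-optimal stable matching. The greatest gives the school-optimal one, which we denote by $\nu_A$.

\begin{definition}[Size of the core]
For $s\in A$, let $N_s$ be the number of distinct assignments that $s$ receives in the stable matchings of $A$. Define
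\[
\core=\frac1n\sum_{s\in A}(N_s-1),\qquad \mult=\frac1n\,\big|\{s\in A:N_s>1\}\big| .
\]
\end{definition}

Clearly $\mult\le\core$. We prove our first two upper bounds for $\core$, and all our lower bounds for $\mult$.

For a pool $\cN$, the \emph{application graph} joins $s$ to $c$ if $s$ is a candidate of $c$ at $y(\cN)$. Let $\ell n$ be its number of edges. Thus $\ell$ is the average position of a student's school in her list under $\nu_{\cN}$, where an unmatched student contributes her whole list. It is at most the average list length, and can be much smaller. Every stable matching of every $A\subseteq\cN$ has cutoffs at most $y(\cN)$, so it uses only edges of the application graph.

\section{Results}
\label{sec:results}

We begin with two schools, which already show why some noise or imbalance is needed.

\begin{remark}\label{rem:two}
Let both schools have capacity $q$, and let there be two groups of students, of sizes $n_1$ and $n_2$. Group $i$ lists school $i$ first and the other school second. School $i$ ranks group $i$ below the other group. If $n_1+n_2=2q$, then at least $2\min(n_1,n_2)$ students have two stable schools.
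\end{remark}

To see this, suppose $n_1\ge n_2$. In one stable matching, school 1 holds the best $q$ students of group 1. In another, it holds all of group 2 and the best $q-n_2$ students of group 1. School 2 holds the remaining students in both cases.

This example needs an exact count, which under Assumption~\ref{as:pool} has probability of order $1/\sqrt{\delta n}$ when the capacities are tuned to the expected group sizes. Our main theorem says that no choice of preferences can do better than such a coincidence, apart from a factor $\sqrt{K\ell}$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:pool}, for every pool and all capacities,
\[
\E[\core]\le 2\sqrt{\frac{K\ell}{\delta n}} .
\]
Further, there are pools with $\E[\mult]=\Omega\big(\sqrt{K\ell/(\delta n)}\big)$, where the implied constant is absolute.
\end{theorem}

Proposition~\ref{prop:lower} gives the range of parameters for the lower bound. That range includes markets in which $\E[\mult]$ is bounded away from zero. With complete lists, the upper bound is at most $2K/\sqrt{\delta n}$. With bounded lists and fixed $\delta$, it vanishes whenever the number of students per school grows, however many schools there are.

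The theorem also applies to incentives. Under any stable mechanism, a student cannot obtain by misreporting a school that she prefers to her best stable school~\cite{DGS,RS}. Hence at most $n\mult$ students have a profitable deviation.

We next fix the number of students. Remark~\ref{rem:two} shows that some sizes $n$ have a large core. As in~\cite{KSS}, the relevant obstacle is a balanced submarket, so we define the \emph{imbalance}
\[
m=\min\{\,n-q(T):\ T\subseteq\cK,\ q(T)\le n\,\}.
\]
If there are more students than seats, $m$ is simply the excess.

\begin{theorem}\label{thm:iid}
Under Assumption~\ref{as:iid}, fix the distribution and the capacities, and write $\core_n$ for the size of the core of $A_n$.
\begin{enumerate}
\item[(a)] We have $\displaystyle\sum_{n\ge1}\Big(\E[\core_n]-4\sqrt{K\bl/n}\Big)^+\le\bl$.
\item[(b)] If $m\ge1$, then
\[
\E[\core_n]\le4\sqrt{K\bl/n}+3\bl\sqrt{\kappa/m},
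\]
where $\kappa=1$ if $n>q(\cK)$, and $\kappa=K+1$ otherwise.
\item[(c)] For $q\ge2$ and $1\le m\le q$, there is a distribution for two schools of capacity $q$ such that $\E[\mult]\ge1/(20\sqrt m)$ at $n=2q+m$.
\end{enumerate}
\end{theorem}

By (a), the bound $4\sqrt{K\bl/n}+\varepsilon$ fails for at most $\bl/\varepsilon$ values of $n$. By (b), for fixed $K$ the core vanishes whenever $m\to\infty$. This holds even if the distribution changes with $n$, and even if the continuum limit has many stable matchings.

These bounds do not give a small core when the schools are small. No bound can, since the market may consist of many disjoint copies of Remark~\ref{rem:two} with $q=1$. Our last result shows that, for most participation rates, short cycles of this kind are the only obstacle when $\ell$ is bounded.

\begin{theorem}\label{thm:cycles}
Fix a pool, $\delta\in(0,1]$ and an integer $g\ge2$. Let $Q_g$ be the total capacity of the schools that lie on a cycle of the application graph with fewer than $g$ students. Draw $p$ uniformly from $[1-\delta,1]$, and then let each student take part independently with probability $p$. Then
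\[
\E[\mult]\le\frac{Q_g}{n}+\frac{\ell}{\delta g}.
\]
If $\delta g\ge1$, there are pools with $Q_g=0$, $\ell=2$ and $\E[\mult]\ge1/(4\delta g)$.
\end{theorem}

For example, suppose that lists have bounded length, and that the graph of acceptable pairs is locally tree-like, in the sense that $Q_g=o(n)$ for every fixed $g$. Then $\E[\mult]\to0$ for fixed $\delta$. This holds even if an adversary orders all lists and all priorities after seeing the graph.

\section{Overview of the proof of the main result}
\label{sec:overview}

We outline the upper bound in Theorem~\ref{thm:main}, state the lemmas behind it, and then describe the lower bound. The details are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\subsection{Overview of the upper bound proof}

Call a pair $(s,c)$ \emph{contested} in $A$ if some stable matching of $A$ assigns $s$ to $c$, and $e_s^c<y_c(A)$. Let $X_c(A)$ be the number of contested pairs at $c$. Since $y(A)$ is the greatest stable cutoff vector, $\nu_A(s)$ is the worst stable assignment of $s$. Her other stable assignments are schools that she cannot afford at $y(A)$. Therefore
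\begin{equation}\label{eq:count}
n\,\core=\sum_{c\in\cK}X_c(A).
\end{equation}

We bound each $X_c$ separately. If $(s,c)$ is contested, we show that the highest stable cutoff of $c$ falls to the score of $s$ or below when $s$ leaves. So $s$ is pivotal for the event $\{e_s^c<y_c\}$. Each student has her own event, and estimating these one at a time would lose too much. However, the events are nested along the ranking of $c$. Their pivotal probabilities therefore combine into a single quantity: the expected surplus of participants, relative to their mean, among the students ranked below the cutoff. We know nothing about the location of the cutoff, so we bound this surplus at all locations at once.

\subsection{Statements of the key lemmas}

The first lemma is the count over a closed set of schools. It plays the role of Lemma~1 of~\cite{KSS}. It is a cutoff form of the classical results on the entry of an agent~\cite[Chapter~2]{RS}.

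\begin{lemma}\label{lem:closed}
Let $A'\subseteq A$. Let $\mu$ and $\mu'$ be stable matchings of $A$ and $A'$, with cutoffs $P$ and $P'$. Then $P'_c\le P_c$ for every school $c$ to which $\mu$ assigns a student of $A\setminus A'$.
\end{lemma}

\begin{lemma}\label{lem:cross}
If $(s,c)$ is contested in $A$, then $y_c(A\setminus\{s\})\le e_s^c<y_c(A)$.
\end{lemma}

\begin{lemma}\label{lem:school}
Under Assumption~\ref{as:pool}, a school $c$ with degree $d_c$ in the application graph satisfies $\E[X_c(A)]\le2\sqrt{d_c/\delta}$.
\end{lemma}

Summing Lemma~\ref{lem:school} over the schools gives the upper bound.

\subsection{Proof of the lower bound}

The lower bound follows from the next proposition, because $\ell$ is at most the maximum list length.

\begin{proposition}\label{prop:lower}
There are absolute constants $c_0,c_1>0$ with the following property. Let $L\ge2$, $h$ and $G$ be integers with $L\le c_0h$ and $2h\le G$. Let $K$ be a multiple of $L$, and let $\delta=h/G$. There is a pool with $K$ schools, lists of length at most $L$, and $KG\le n\le K(G+1)$ students, such that if each student is absent independently with probability $\delta$, then
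\[
\E[\mult]\ge c_1\sqrt{L/h}\ge c_1\sqrt{KL/(\delta n)} .
\]
\end{proposition}

The construction arranges $L$ schools in a ring, around which $L$ groups of students can rotate. A rotation requires an exact count, as in Remark~\ref{rem:two}. We add a few students who drop out of the matching one at a time as the groups advance. About $L$ different counts then permit a rotation. The count has standard deviation of order $\sqrt{Lh}$, so one of these values occurs with probability of order $\sqrt{L/h}$.

\section{Discussion}
\label{sec:discussion}

We have determined the worst-case order of the core under independent participation, with no restriction on preferences. We have also shown that with a fixed number of students, large cores occur only at a few market sizes, provided that $K\bl$ is small compared with $n$.

A small core does not mean that the outcome can be predicted before the students arrive. In Remark~\ref{rem:two}, with $n_1$ and $n_2$ both close to $q$, most students receive their first choice if $n_1+n_2<2q$, and their second choice if $n_1+n_2>2q$. The core is small in both cases, but chance decides which case occurs.

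Three questions remain. We do not know the best dependence on $K$ and $\bl$ in Theorem~\ref{thm:iid}(b). We do not know whether the averaging over $p$ in Theorem~\ref{thm:cycles} is needed for the core to vanish. Finally, our proof uses the fact that a school rejects the students below a threshold. It would be interesting to know what replaces Theorem~\ref{thm:main} when schools have general substitutable choice functions.

\appendix

\section{Results on cutoffs}
\label{app:cutoffs}

\begin{proof}[Proof of Proposition~\ref{prop:cutoffs}]
Let $\mu$ be stable, with cutoffs $P$. Each matched student can afford her school. If a student could afford a school that she prefers to her assignment, that school would have an empty seat or a student with a lower score. So $\mu$ assigns demands. It follows that $\mu(c)$ is the set of candidates of $c$ with score at least $P_c$. If $c$ is full, the $q_c$-th highest score of a candidate is $P_c$. Otherwise $P_c=0$ and there are fewer than $q_c$ candidates. Hence $\Gamma_A(P)=P$.

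Conversely, let $\Gamma_A(P)=P$ and assign each student her demand. A school with $P_c>0$ receives exactly $q_c$ students, whose lowest score is $P_c$. A school with $P_c=0$ receives fewer than $q_c$. If $s$ prefers $c$ to her demand, then $e_s^c<P_c$, so $c$ is full of students with higher scores. The matching is therefore stable, with cutoffs $P$.

Raising $P$ or enlarging $A$ can only add candidates, so $\Gamma_A(P)$ is nondecreasing in both. It takes finitely many values. Its iterates from $(1,\dots,1)$ decrease, stay above every fixed point, and so end at the greatest fixed point. The iterates from $(0,\dots,0)$ likewise end at the least one. Comparing the iterates for $A'$ and $A$ gives $y(A')\le y(A)$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:iid}(b). For $T\subseteq\cK$, let $\Gamma_A^T$ agree with $\Gamma_A$ on the coordinates in $T$ and be zero on the others. This corresponds to unlimited capacity outside $T$. Let $y^T(A)$ be its greatest fixed point, reached by iterating from the indicator vector of $T$. A student is \emph{$T$-free} at $P$ if her demand at $P$ is not a school of $T$.

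\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(i)] If $s$ is $T$-free at $y^T(A)$, then $y^T(A\cup\{s\})=y^T(A\setminus\{s\})=y^T(A)$.
\item[(ii)] Suppose $T$ contains every $c$ with $y_c(A)>0$. Then $y^T(A)=y(A)$. If in addition $s\in A$ is $T$-free at $y(A)$, then $y(A\setminus\{s\})=y(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=y^T(A)$, and let $P^0\ge P^1\ge\dots\ge P$ be the iterates of $\Gamma_A^T$. All of them vanish outside $T$. Suppose that $s$ is a candidate of $c\in T$ at $P^k$. Her demand at $P$ is either nothing or a school outside $T$, and in the latter case she can afford it at $P^k$. So she prefers $c$ to her demand at $P$. This gives $e_s^c<P_c\le P_c^{k+1}$. Now $P_c^{k+1}$ is the $q_c$-th highest score among the candidates, and inserting or deleting a lower score does not change it. By induction, the iterates are the same with and without $s$.

(ii) Since $\Gamma^T\le\Gamma$, comparing iterates gives $y^T\le y$ for every set of students. The vector $y(A)$ is a fixed point of $\Gamma_A^T$, so $y^T(A)=y(A)$. By (i) and Proposition~\ref{prop:cutoffs},
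\[
y(A)=y^T(A)=y^T(A\setminus\{s\})\le y(A\setminus\{s\})\le y(A).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} upper bound}
\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $T=\{c:P'_c>P_c\}$. These schools have positive cutoffs under $\mu'$, so $\mu'$ assigns exactly $q(T)$ students to them. Let $t$ be such a student, with $\mu'(t)=c\in T$. She can afford $c$ at $P$, so $d=\mu(t)$ is a school that she weakly prefers to $c$. If $d\notin T$, then $P'_d\le P_d$. She could then afford $d$ at $P'$ while strictly preferring it to $c$, a contradiction. So $\mu(t)\in T$.

Thus $\mu$ fills all the seats of $T$ with students of $A'$, and assigns no student of $A\setminus A'$ to $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Take a stable matching $\mu$ of $A$ with $\mu(s)=c$, and let $P$ be its cutoffs. Apply Lemma~\ref{lem:closed} with $A'=A\setminus\{s\}$ and $\mu'=\nu_{A'}$. This gives $y_c(A')\le P_c\le e_s^c$. The other inequality is part of the definition of a contested pair.
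\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:school}]
Number the neighbors of $c$ in the application graph $1,\dots,d_c$, in increasing order of their scores at $c$. Only these students can be in a contested pair with $c$. For $B\subseteq\cN$, put $f_s(B)=\ind\{e_s^c<y_c(B)\}$, whether or not $s\in B$. By Proposition~\ref{prop:cutoffs}, $f_s$ is nondecreasing in $B$. Let $\xi_s=\ind\{s\in A\}$ and $p_s=\E[\xi_s]$. Lemma~\ref{lem:cross} gives
\[
X_c(A)\le\sum_{s=1}^{d_c}\xi_s\big(f_s(A)-f_s(A\setminus\{s\})\big),
\]
because every term is nonnegative and each contested pair contributes $1$.

Let $\Delta_s=f_s(A\cup\{s\})-f_s(A\setminus\{s\})$, which is independent of $\xi_s$. The term for $s$ has expectation $p_s\E[\Delta_s]$. Conditioning on the other students gives
\[
\E\big[f_s(A)(\xi_s-p_s)\big]=p_s(1-p_s)\,\E[\Delta_s].
\]
This is the usual formula for the influence of a coordinate on a monotone function~\cite{OD}. With $\zeta_s=(\xi_s-p_s)/(1-p_s)$, we obtain
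\[
\E[X_c(A)]\le\E\Big[\sum_{s=1}^{d_c}f_s(A)\,\zeta_s\Big].
\]
The set $\{s:f_s(A)=1\}$ is an initial segment of $1,\dots,d_c$. So the sum is at most $\max_{0\le j\le d_c}(\zeta_1+\dots+\zeta_j)$. The $\zeta_s$ are independent, with mean zero and variance $p_s/(1-p_s)\le1/\delta$. By Doob's $L^2$ inequality, the maximum has expectation at most $2\sqrt{d_c/\delta}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We have $\sum_cd_c=\ell n$. By \eqref{eq:count}, Lemma~\ref{lem:school} and the Cauchy--Schwarz inequality,
\[
n\,\E[\core]\le\frac2{\sqrt\delta}\sum_c\sqrt{d_c}\le2\sqrt{K\ell n/\delta}.\qedhere
\]
\end{proof}

\section{Theorem~\ref{thm:main} lower bound: Proof of Proposition~\ref{prop:lower}}
\label{app:lower}

The pool consists of $K/L$ disjoint copies of one block, so it suffices to analyze a single block. We take $c_0$ small enough that $L\le G/16$ and $G\ge32$, and reduce it further below.

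\paragraph{The block.}
There are $L$ schools, indexed modulo $L$, each of capacity $q=G-h$. There are $L$ groups $i=0,\dots,L-1$, each with $G$ students. The members of group $i$ list the schools $i,i+1,\dots,i+L-1$ in this order. We say that they are at \emph{stage} $t$ at school $i+t$, for $0\le t\le L-1$. Each school ranks later stages above earlier ones, and ranks the members of a group in a fixed order. There are also $L-2$ extra students $z_1,\dots,z_{L-2}$. Student $z_j$ lists only school $j$, where she is ranked above stage $j-1$ and below stage $j$.

\paragraph{A good event.}
Let $n_i$ be the number of members of group $i$ who take part. It has mean $q$. Put $D_i=\sum_{k\le i}(n_k-q)$. The variance of $D_{L-1}$ is $\sigma^2=Lh(1-\delta)$, which lies in $[Lh/2,Lh]$. For $0\le t\le L-2$, let $a_t$ be the number of participating students $z_j$ with $j>t$. Define
\[
E_1=\{0\le-D_{L-1}\le a_0\},\qquad E_2=\{\max_i|D_i|\le G/16\}.
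\]

Since $\delta\le1/2$, we have $a_0+1\ge L/2$ with probability at least $1/2$, independently of $D_{L-1}$. Also $\sigma^2\ge L^2/(2c_0)$. So for small $c_0$, the standard deviation $\sigma$ is large and $a_0\le L\le\sigma$. The local limit theorem for the binomial distribution holds uniformly as the variance grows. It shows that $D_{L-1}$ takes each integer value in $[-\sigma,0]$ with probability at least $1/(5\sigma)$. Hence
\[
\Pr(E_1)\ge\frac{L}{20\sigma}\ge\frac1{20}\sqrt{L/h}.
\]
By Kolmogorov's inequality, $E_2$ fails with probability at most $256\sigma^2/G^2\le64L/h$. For small $c_0$, it follows that $\Pr(E_1\cap E_2)\ge\frac1{40}\sqrt{L/h}$.

\paragraph{Stable matchings on the good event.}
Assume $E_1\cap E_2$. The sequence $a_t$ decreases from $a_0$ to $a_{L-2}=0$ in steps of at most one. So we can fix $t\le L-2$ with $a_t=-D_{L-1}$. Let $w_i=1$ if school $i+t$ is listed by a participating $z_j$ with $j>t$, and let $w_i=0$ otherwise. Put
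\[
B_i=D_i+\sum_{k\le i}w_k .
\]
Then $B_{L-1}=0$, and we set $B_{-1}=0$. We have $|B_i|\le G/16+L\le G/8$ and $n_i\ge q-G/8\ge3G/8$. So $0\le r+B_i\le n_i$ for every integer $r\in[G/8,G/4]$.

For each such $r$, define a matching as follows. The lowest $r+B_i$ participants of group $i$ go to school $i+t+1$, and the others go to school $i+t$. A participating $z_j$ goes to school $j$ if $j>t$, and is unmatched otherwise. School $i+t$ receives
\[
n_i-(r+B_i)+(r+B_{i-1})+w_i=q
\]
students, so every school is full.

Every student held by a school ranks there above all the stages before $t$. A member of group $i$ can prefer only two kinds of school to her assignment. The first is a school at which her stage is less than $t$. The second is school $i+t$, if she is among the lowest $r+B_i$ participants of her group. In both cases she ranks below all the students held there. An unmatched $z_j$ has $j\le t$, so she ranks below stage $t$ and hence below all the students held by school $j$. The matching is therefore stable.

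The matchings for $r=\lceil G/8\rceil$ and $r=\lfloor G/4\rfloor$ differ on at least $L(G/8-2)\ge LG/16$ students. The block has at most $2LG$ students, so $\E[\mult]\ge\frac1{1280}\sqrt{L/h}$. Finally, $n\ge KG$ gives $KL/(\delta n)\le L/h$. \qed

\section{Proof of Theorem~\ref{thm:iid}}
\label{app:iid}

Let $F_c(x)$ be the probability that a student lists $c$ and has score less than $x$ there. Define
\[
\varphi(P)=\sum_cF_c(P_c),\qquad R(n)=\E\big[\varphi(y(A_n))\big].
\]
We have $0\le\varphi\le\bl$. By Proposition~\ref{prop:cutoffs}, $R$ is nondecreasing. We first bound the core in terms of the increments of $R$, and then bound an increment in terms of the imbalance.

\begin{lemma}\label{lem:increment}
For every $n\ge1$, we have $\E[\core_n]\le4\sqrt{K\bl/n}+R(n)-R(n-1)$.
\end{lemma}

\begin{proof}
Fix $c$. Let $I_s(x)$ indicate that $s$ lists $c$ and $e_s^c<x$, and write $Y_n=y_c(A_n)$. As in Appendix~\ref{app:upper}, Lemma~\ref{lem:cross} and monotonicity give
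\[
X_c(A_n)\le\sum_{s\in A_n}\Big(I_s(Y_n)-I_s\big(y_c(A_n\setminus\{s\})\big)\Big).
\]
Student $s$ is independent of $A_n\setminus\{s\}$, so each subtracted term has expectation $\E[F_c(Y_{n-1})]$. Hence
\[
\E[X_c(A_n)]\le\E\Big[\sup_x\sum_{s\in A_n}\big(I_s(x)-F_c(x)\big)\Big]+n\,\E\big[F_c(Y_n)-F_c(Y_{n-1})\big].
\]
By symmetrization, the first term is at most $2\,\E[\sup_x\sum_s\epsilon_sI_s(x)]$, where the $\epsilon_s$ are independent uniform signs. Given the students, this supremum is the maximum of a simple random walk with one step for each student who lists $c$. Doob's and Jensen's inequalities therefore bound the first term by $4\sqrt{nF_c(1)}$. Now sum over $c$, using \eqref{eq:count}, the identity $\sum_cF_c(1)=\bl$ and the Cauchy--Schwarz inequality.
\end{proof}

Part (a) follows, because the increments of $R$ are nonnegative and sum to at most $\bl$. Part (b) follows from Lemma~\ref{lem:increment} and the next lemma.

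\begin{lemma}\label{lem:imbalance}
If $m\ge1$, then $R(n)-R(n-1)\le3\bl\sqrt{\kappa/m}$.
\end{lemma}

\begin{proof}
If $n>q(\cK)$, put $T(P)=\cK$ for all $P$. Otherwise put $T(P)=\{c:P_c>0\}$. In both cases $T(P)$ ranges over a family $\cT$ with $2|\cT|=2^\kappa$. Call a student \emph{free} at $P$ if she is $T(P)$-free at $P$, and let $u(P)$ be the probability that a fresh student is free at $P$.

Write $y=y(A_n)$, and let $U$ be the number of students of $A_n$ who are free at $y$. Then $U\ge m$. In the first case this holds because at least $n-q(\cK)$ students are unmatched. In the second, the schools of $T(y)$ are full, so $U=n-q(T(y))$. Put $Z=n\,u(y)/U$.

\emph{Step 1: removing one student.}
If $s_n$ is free at $y$, then $y(A_{n-1})=y$ by Lemma~\ref{lem:free}(ii). Since $s_n$ is independent of $A_{n-1}$, the event that $s_n$ is free at $y$ and $u(y)=0$ has probability zero. The same holds for every student, and $U\ge1$, so $u(y)>0$ almost surely. Write $y'=y(A_{n-1})$. By exchangeability, with the convention $0/0=0$,
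\[
\E\Big[\frac{\varphi(y)}Z\Big]
=\E\Big[\varphi(y)\frac{\ind\{s_n\text{ free at }y\}}{u(y)}\Big]
\le\E\Big[\varphi(y')\frac{\ind\{s_n\text{ free at }y'\}}{u(y')}\Big]\le R(n-1).
\]
Therefore
\begin{equation}\label{eq:logZ}
R(n)-R(n-1)\le\bl\,\E\big[(1-1/Z)^+\big]\le\bl\,\E\big[\log\max(1,Z)\big].
\end{equation}

\emph{Step 2: adding $j$ students.}
Fix integers $j\ge1$ and $k\ge m$, and a set $T\in\cT$. Let $V_T$ be the set of students of $A_{n+j}$ who are $T$-free at $y^T(A_{n+j})$. Suppose that $T(y)=T$, that $U=k$, and that $s_{n+1},\dots,s_{n+j}$ are all free at $y$. Lemma~\ref{lem:free}(ii), followed by $j$ applications of Lemma~\ref{lem:free}(i), gives $y^T(A_{n+j})=y$. So $V_T$ has size $k+j$ and contains the last $j$ students.

Given its size, $V_T$ is a uniformly random subset of $A_{n+j}$. Hence
\[
\E\big[u(y)^j\,\ind\{T(y)=T,\ U=k\}\big]\le\Pr(|V_T|=k+j)\prod_{i=1}^j\frac{k+i}{n+i}.
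\]
The product, multiplied by $(n/k)^j$, is at most $(1+j/k)^j\le e^{j^2/m}$. Summing over $k$ and $T$ gives $\E[Z^j]\le|\cT|\,e^{j^2/m}$.

\emph{Step 3: choosing $j$.}
By Jensen's inequality,
\[
\E\big[\log\max(1,Z)\big]\le\frac1j\log\big(1+\E[Z^j]\big)\le\frac{\kappa\log2}{j}+\frac jm .
\]
For $j=\lceil\sqrt{\kappa m}\,\rceil$, the right side is at most $3\sqrt{\kappa/m}$. Substituting in \eqref{eq:logZ} completes the proof.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $n=2q+m$. A student has an empty list with probability $m/n$. Otherwise she belongs to one of the two groups of Remark~\ref{rem:two}, with equal probabilities. Her score is uniform on $(0,1/2)$ at her first choice and uniform on $(1/2,1)$ at her second.

The number of empty lists is binomial, with mean and mode $m$ and variance at most $m$. By Chebyshev's inequality, it lies within $2\sqrt m$ of $m$ with probability at least $3/4$. This window contains at most $5\sqrt m$ integers, so the number equals $m$ with probability at least $3/(20\sqrt m)$. On that event $n_1+n_2=2q$, and the conditional expectation of $2\min(n_1,n_2)=2q-|n_1-n_2|$ is at least $2q-\sqrt{2q}\ge q\ge n/3$. Remark~\ref{rem:two} gives $\E[\mult]\ge1/(20\sqrt m)$.
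\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}
\label{app:cycles}

For $A\subseteq\cN$, let $\Phi(A)$ be the number of edges $(t,d)$ of the application graph with $e_t^d<y_d(A)$, whether or not $t\in A$. The function $\Phi$ is nondecreasing and takes values in $[0,\ell n]$. We show that a contested pair forces a large jump in $\Phi$, unless its school lies on a short cycle. The argument traces a rejection chain, as in~\cite{IM,KP}.

\begin{lemma}\label{lem:cycle}
Let $(s,c)$ be contested in $A$, and suppose that $c$ lies on no cycle of the application graph with fewer than $g$ students. Then $\Phi(A)-\Phi(A\setminus\{s\})\ge g$.
\end{lemma}

\begin{proof}
Let $\nu$ and $\nu'$ be the school-optimal matchings of $A$ and $A\setminus\{s\}$, with cutoffs $y\ge y'$. Form a directed multigraph whose vertices are the schools and one vertex for being unmatched. Each $t\in A\setminus\{s\}$ with $\nu'(t)\ne\nu(t)$ contributes an arc from $\nu'(t)$ to $\nu(t)$. Since $y\ge y'$, she strictly prefers $\nu'(t)$, which is therefore a school. Student $s$ contributes an arc from $c$ to $\nu(s)$. There are no loops. If the arc of student $t$ has tail $d$, then
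\begin{equation}\label{eq:arc}
y'_d\le e_t^d<y_d .
\end{equation}
For $t=s$ this is Lemma~\ref{lem:cross}.

By \eqref{eq:arc}, the tail of every arc is full under $\nu$. So a tail $d\ne c$ has at least as many incoming arcs, one for each student of $\nu(d)\setminus\nu'(d)$, as outgoing arcs, one for each student of $\nu'(d)\setminus\nu(d)$. School $c$ is full under $\nu$, and $\nu(c)\ne\nu'(c)$ because $y_c>y'_c$. So $c$ has an incoming arc.

Walk backwards from $c$ along unused arcs. The walk cannot get stuck at any vertex other than $c$, so it returns to $c$. Hence there is a simple directed cycle through $c$. Its vertices are tails of arcs, and so they are schools. Both ends of the arc of a student $t$ are assignments of $t$ in stable matchings of subsets of $\cN$. The directed cycle therefore gives a cycle through $c$ in the application graph, and so it has at least $g$ arcs. By \eqref{eq:arc}, each arc gives a different edge that is counted in $\Phi(A)$ but not in $\Phi(A\setminus\{s\})$.
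\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
A student with $N_s>1$ forms a contested pair with her school in the student-optimal matching. For at most $Q_g$ students, this school lies on a cycle with fewer than $g$ students. Lemma~\ref{lem:cycle} applies to the others, so
\[
n\mult\le Q_g+\frac1g\sum_{s\in A}\big(\Phi(A)-\Phi(A\setminus\{s\})\big).
\]
Write $\E_p$ for the expectation given $p$. By the Margulis--Russo formula~\cite{OD}, the sum has conditional expectation
\[
p\sum_{s\in\cN}\E_p\big[\Phi(A\cup\{s\})-\Phi(A\setminus\{s\})\big]=p\,\frac{d}{dp}\E_p[\Phi(A)].
\]
The derivative is nonnegative, and its integral over $[1-\delta,1]$ is at most $\ell n$. Averaging over $p$ proves the upper bound.

For the lower bound, take disjoint rings, each with $g$ students and $g$ schools of capacity one. Student $i$ lists school $i$ and then school $i+1$, modulo $g$. School $i$ prefers student $i-1$ to student $i$. Then $Q_g=0$ and $\ell=2$. If all the students of a ring take part, each of them has two stable schools. Hence, when $\delta g\ge1$,
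\[
\E[\mult]\ge\E[p^g]=\frac{1-(1-\delta)^{g+1}}{\delta(g+1)}\ge\frac1{4\delta g}.\qedhere
\]
\end{proof}

\end{document}
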